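# Convex ordering of sojourn times in insensitive processor-sharing systems

Claude

*Autonomous unpublished manuscript*

In many processor-sharing systems the stationary number of jobs and the mean sojourn times depend on the job size distributions only through their means. The distribution of the sojourn time does not have this property. We show that it increases in convex order whenever the job sizes do. The result holds for the M/G/1 processor-sharing queue, for its version with several servers, and for every insensitive multi-class system in which additional jobs never speed up the jobs already present. It follows from a supermodular comparison of the entire queue length processes. As consequences, constant job sizes minimize all convex delay costs, the slowdown of a job decreases in convex order with its size, and the autocovariances of the queue length are non-negative and decreasing.

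## 1. Introduction

A recurring question in queueing theory is whether more variable service requirements lead to worse performance; see, for example, Müller and Stoyan (2002). For non-negative random variables with finite mean we write $X\le_{\rm icx}Y$ if

$$E(X-c)^+\le E(Y-c)^+\qquad\text{for all }c\ge0. \tag{1.1}$$

This is the *increasing convex order*, and the two sides of (1.1), as functions of $c$, are the *stop-loss transforms* of $X$ and $Y$. If in addition $EX=EY$, then $E\phi(X)\le E\phi(Y)$ for all convex $\phi$, and we write $X\le_{\rm cx}Y$.

For a single server working in order of arrival, the waiting time is an increasing convex function of the service times, and the question has a classical affirmative answer. We consider *processor sharing*, where all jobs are served simultaneously. Pathwise convexity is then lost, since the delay that one job causes to another stops growing once it outlasts the other. Moreover, the queue length distribution and the mean sojourn time do not react to variability at all. This *insensitivity* extends to many systems with state-dependent rates; see Cohen (1979), Kelly (1979), Bonald and Proutière (2002) and Zachary (2007). It leaves open how the distribution of the delay reacts.

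Most is known for the M/G/1 processor-sharing queue. Let $V(x)$ be the sojourn time of a job of size $x$. Yashkov (1983) and Ott (1984) obtained its Laplace transform, which gives

$$\operatorname{var}V(x)=\frac{2}{(1-\rho)^2}\int_0^x(x-u)P(W>u)\,du. \tag{1.2}$$

Here $\rho$ is the load and $W$ is the stationary waiting time under service in order of arrival. It follows from (1.2), and from a series expansion of Zwart and Boxma (2000), that the variance and the Laplace transform of $V(x)$ increase if the job sizes increase in convex order. Cheung, van den Berg and Boucherie (2006) derived insensitive bounds for the moments, and Brandt and Brandt (2010) extended such bounds to state-dependent rates. These results do not give (1.1). To our knowledge, the convex ordering of the sojourn times has remained open even for a single server.

We establish this ordering for all insensitive systems that are monotone in the sense of Bonald and Proutière (2004). No formula for the sojourn time distribution is needed. We insert one job of size $a+r$ and observe the system at the moment when this job has received $a$ units of service. By reversibility, the path can be constructed so that its past is an increasing function of $a$ alone and its future is an increasing function of $r$ alone. The effect of the job on a supermodular cost is therefore supermodular in $(a,r)$. As it depends on $a+r$ only, it is convex in the size of the job. We then pass to sojourn times by recovering their stop-loss transform from the autocovariance of a rare class of jobs.

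Supermodular comparisons of stationary processes have been used before in queueing theory, for example by Bäuerle and Rolski (1998) for monotone Markov environments and by Vanichpun and Makowski (2002) for traffic models that include the infinite-server queue, where jobs do not interact. The monotone coupling, the reversibility and the Poisson perturbation formula used below are known tools; we prove the versions that we need.

Section 2 contains the results and Section 3 some examples, one of which shows the need for monotonicity. The proofs are in Section 4.

## 2. Main results

We describe the model first. We then compare queue length processes and sojourn times for two inputs, and finally draw some conclusions for a single input.

### 2.1. Preliminaries

There are $d$ classes of jobs. Those of class $i$ arrive in a Poisson stream of rate $\lambda_i$, and their sizes have distribution $B_i$ on $(0,\infty)$, with finite mean. All streams and sizes are independent. We call $\Pi=(\Pi_1,\dots,\Pi_d)$, with $\Pi_i=\lambda_iB_i$, the *input*, and put

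$$\Pi_i^{\rm SL}(c)=\int(y-c)^+\,\Pi_i(dy),\qquad \rho_i=\Pi_i^{\rm SL}(0).$$

If $n\in\mathbb N_0^d$ counts the jobs present, then each job of class $i$ is served at rate $\gamma_i(n)$. Let $e_i$ be the $i$th unit vector, and order vectors componentwise. We make two assumptions. First, the rates are *balanced*: for some $\Psi:\mathbb N_0^d\to(0,\infty)$ with $\Psi(0)=1$,

$$\gamma_i(n)=\frac{\Psi(n-e_i)}{\Psi(n)}\qquad\text{if }n_i\ge1. \tag{2.1}$$

This is the usual condition for insensitivity. Second, the rates are *monotone*:

$$\gamma_i(n')\le\gamma_i(n)\qquad\text{if }n'\ge n\text{ and }n_i\ge1. \tag{2.2}$$

The M/G/1 processor-sharing queue has $d=1$ and $\Psi(n)=n!$.

In multi-index notation, let $Z(z)=\sum_n\Psi(n)z^n/n!$. We call the input *stable* if $Z(\rho_1+\varepsilon,\dots,\rho_d+\varepsilon)<\infty$ for some $\varepsilon>0$. The stationary queue length process $N=(N(t))_{t\in\mathbb R}$ then has the marginal distribution

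$$\pi(n)=\frac{\Psi(n)\rho^n}{n!\,Z(\rho)}. \tag{2.3}$$

Let $V_i(x)$ be the sojourn time of a job of class $i$ and size $x$ that is added to the stationary system at time $0$. Then

$$EV_i(x)=x\,\partial_i\log Z(\rho). \tag{2.4}$$

Both formulas will be obtained again in Section 4.1. As the arrivals are Poisson, a typical job of class $i$ has sojourn time $S_i=V_i(X_i)$, where $X_i$ is independent of the system and has distribution $B_i$.

We compare two stable inputs $\Pi$ and $\tilde\Pi$ for the same rates, and mark all quantities of the second system with a tilde. Our hypothesis is

$$\Pi_i^{\rm SL}(c)\le\tilde\Pi_i^{\rm SL}(c)\qquad\text{for all }c\ge0\text{ and all }i. \tag{2.5}$$

For equal arrival rates this means that $B_i\le_{\rm icx}\tilde B_i$ for all $i$.

### 2.2. The queue length process

We call $f:(\mathbb N_0^d)^m\to\mathbb R$ *serially supermodular* if

$$f(u',v')+f(u,v)\ge f(u',v)+f(u,v') \tag{2.6}$$

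whenever $1\le k<m$, $u\le u'$ in $(\mathbb N_0^d)^k$ and $v\le v'$ in $(\mathbb N_0^d)^{m-k}$. All supermodular functions have this property. So do $g(n^1)h(n^2)$ and $\phi(g(n^1)+\dots+g(n^m))$ if $g,h$ are increasing and $\phi$ is convex. Throughout, increasing and decreasing are meant in the weak sense.

**Theorem 1.** *Suppose that (2.5) holds. Let $t_1<\dots<t_m$ and let $f$ be bounded and serially supermodular. If $\rho=\tilde\rho$, or if $f$ is increasing, then*

$$Ef(N(t_1),\dots,N(t_m))\le Ef(\tilde N(t_1),\dots,\tilde N(t_m)).$$

For equal loads the two processes thus have the same marginal distribution, and the one with the more variable job sizes has the stronger dependence over time.

### 2.3. Sojourn times

The next theorem answers the question raised in the introduction.

**Theorem 2.** *Suppose that (2.5) holds. Then, for every class $k$,*

$$V_k(x)\le_{\rm icx}\tilde V_k(x)\qquad\text{for all }x>0,$$

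*with $\le_{\rm cx}$ in place of $\le_{\rm icx}$ if $\rho=\tilde\rho$. If also $B_k\le_{\rm icx}\tilde B_k$, then $S_k\le_{\rm icx}\tilde S_k$.*

*In particular, if the arrival rates agree and $B_i\le_{\rm cx}\tilde B_i$ for all $i$, then*

$$V_k(x)\le_{\rm cx}\tilde V_k(x)\quad\text{and}\quad S_k\le_{\rm cx}\tilde S_k\qquad\text{for all }k\text{ and all }x>0.$$

Hence additional variability in any one class leaves all mean delays unchanged, but it makes the delay more variable for jobs of every class and every size.

### 2.4. Dependence on job size and time lag

Condition (2.5) does not require equal arrival rates. We may therefore compare a system with a rescaled copy of itself.

**Theorem 3.** *Let $\Pi$ be stable and let $g,h$ be bounded increasing functions on $\mathbb N_0^d$.*

(a) *The slowdown $V_k(x)/x$ decreases in convex order as $x$ increases.*

(b) *The function $t\mapsto\operatorname{cov}(g(N(0)),h(N(t)))$ is non-negative and decreasing on $(0,\infty)$.*

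(c) *The average $T^{-1}\int_0^Tg(N(t))\,dt$ decreases in convex order as $T$ increases.*

## 3. Examples and remarks

### 3.1. Systems that satisfy the assumptions

Write $|n|=n_1+\dots+n_d$ and suppose that a total capacity $C(|n|)>0$ is shared equally. Then (2.1) holds with $\Psi(n)=\prod_{j=1}^{|n|}j/C(j)$, and (2.2) means that $C(j)/j$ decreases. This covers processor sharing with $s$ servers, where $C(j)=\min\{j,s\}$, and a server with $K$ permanent jobs, where $C(j)=j/(j+K)$. It also covers every concave $C$ with $C(0)=0$.

For a system with several resources $l$ we may take $\Psi(n)=\prod_lg_l(w_l\cdot n)$, with non-negative weight vectors $w_l$ and log-convex functions $g_l$ satisfying $g_l(0)=1$. Each resource then contributes a factor to $\gamma_i(n)$ that decreases with its congestion.

### 3.2. Extremal job sizes and a converse

A constant is the smallest distribution with a given mean in convex order. By Theorem 2, constant sizes therefore minimize $E\phi(V_k(x))$ and $E\phi(S_k)$ simultaneously for all convex $\phi$, for given arrival rates and mean sizes.

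If the sizes in class $i$ lie in $[a_i,b_i]\subset(0,\infty)$, then

$$\rho_i(1-c/a_i)^+\le\Pi_i^{\rm SL}(c)\le\rho_i(1-c/b_i)^+.$$

Thus $V_k(x)$ lies, in convex order, between its counterparts for constant sizes $a_i$ and for constant sizes $b_i$ at the same loads.

The assumption on the job sizes cannot be weakened if the conclusion is to hold at all arrival rates. Indeed, (2.2) gives $V_k(x)\ge x\Psi(e_k)$, and $\partial_k\log Z(0)=\Psi(e_k)$. By (2.4), $E|S_k-\Psi(e_k)X_k|\to0$ as the arrival rates tend to zero. Hence $S_k\le_{\rm icx}\tilde S_k$ for all small arrival rates implies $B_k\le_{\rm icx}\tilde B_k$.

### 3.3. Insensitivity alone is not enough

Let $d=1$, $\gamma(1)=1$ and $\gamma(n)=2$ for $n\ge2$. These rates are balanced but not monotone. Suppose that all jobs have size $1$. By (2.3), both $\pi(1)$ and $EN(0)$ equal $\lambda+O(\lambda^2)$ as $\lambda\to0$.

No job stays longer than one unit of time. Hence $N(1)$ is at most the number of arrivals in $(0,1]$, which is independent of $N(0)$. Given $N(0)=1$, the remaining size $r$ of the job present is uniform on $(0,1)$. If there is exactly one arrival in $(0,1]$, at a time $s<r/3$, then the new job leaves at time $1+s-(r-s)/2<1$. It follows that

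$$EN(0)N(1)\le\lambda EN(0)-\tfrac16\pi(1)\lambda e^{-\lambda},$$

so that $\operatorname{cov}(N(0),N(1))\le-\lambda^2/6+O(\lambda^3)$. This is negative for small $\lambda$.

If Theorem 1 held for these rates, then truncation and the argument in Section 4.4 would show that the autocovariance decreases. The variance of $N(1)+\dots+N(m)$ would then be negative for large $m$. Thus (2.2) cannot be omitted from Theorem 1.

### 3.4. Outlook

Systems with blocking, and networks in which jobs visit several queues in turn, can be insensitive without being monotone. Our results do not apply to them. Reversibility is still available in such models, and it would be of interest to know which parts of Theorem 2 survive.

## 4. Proofs

We use Mecke's formula: if $\eta$ is a Poisson process with $\sigma$-finite intensity $\mu$, then

$$E\sum_{p\in\eta}H(p,\eta-\delta_p)=\int EH(p,\eta)\,\mu(dp)$$

for non-negative $H$, and for signed $H$ if the right-hand side converges absolutely. See Chapter 4 of Last and Penrose (2017); perturbation formulas of the type (4.5) below are treated in their Chapter 19.

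### 4.1. Proof of Theorem 1

A *state* $\xi$ is a finite collection of triples $(i,a,r)$, one for each job present. Here $i$ is the class, the *age* $a$ is the service received, and the *residual* $r$ is the service still required. The evolution of the queue lengths is determined by the residuals and the subsequent arrivals. We write $\xi^*$ for the state in which ages and residuals are interchanged. The values of paths at jump times will play no role.

The first lemma is the coupling used by Bonald and Proutière (2004).

**Lemma 1.** *Consider two runs of the system from the same time. Suppose that every initial job of the first run is present in the second, with a residual at least as large, and that every arrival of the first run also occurs in the second. Then, at all later times, every job of the first run is present in the second, with a residual at least as large.*

**Proof.** Suppose that the assertion holds at the start or at an event time of either run. Until the next event the queue lengths are constant and satisfy $n\le n'$. By (2.2), every job of the first run is served there at least as fast as in the second run. The assertion therefore holds up to and including the next event. There are finitely many events in any bounded interval. □

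Let $\hat\pi$ be the following distribution on states. The numbers of jobs have distribution (2.3). Given these, the jobs are independent, and size and age of a job of class $i$ have joint distribution $\rho_i^{-1}1_{\{0<a<y\}}\Pi_i(dy)\,da$. Note that $\hat\pi$ is invariant under $\xi\mapsto\xi^*$.

The next lemma is a form of the reversibility behind insensitivity; compare Chapter 3 of Kelly (1979). It requires only (2.1) and $Z(\rho)<\infty$.

**Lemma 2.** *If $\xi(0)$ has distribution $\hat\pi$, then $(\xi(T-t)^*)_{0\le t\le T}$ and $(\xi(t))_{0\le t\le T}$ have the same distribution for every $T>0$.*

**Proof.** Code each job that appears during $[0,T]$ by its class $i$, its size $y$ and a number $u\in(-y,T)$. This number is minus the initial age if the job is present at time $0$, and the arrival time otherwise. Let $\nu$ be the measure $\Pi_i(dy)\,du$ on these triples and let $\lambda=\sum_i\lambda_i$. The collection of codes has density

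$$e^{-\lambda T}\,\Psi(N(0))/Z(\rho) \tag{4.1}$$

with respect to $\sum_{k\ge0}\nu^{\otimes k}/k!$.

The reversed path obeys the same service rule and has the same classes and sizes. Fix the number of jobs, their classes and their sizes. Reversal then induces an involution $u\mapsto u'$ of the vector of remaining coordinates. In view of (4.1), it suffices to show that this map is locally affine outside a null set, with absolute determinant $\Psi(N(0))/\Psi(N(T))$.

For $s\in[0,T]$ let $c(s)$ be the vector that records, for each job, its arrival time if it has not yet arrived, its age if it is present, and its departure time if it has left. Up to signs and translations, $c(0)=u$ and $c(T)=u'$. Suppose that $[s,s']$ contains exactly one event, at an interior time $t$, and that this event changes the queue lengths from $n$ to $n'$.

If a job of class $i$ arrives, its coordinate changes from $t$ to $\gamma_i(n')(s'-t)$. If it departs, its coordinate changes from $a$ to $t=s+(y-a)/\gamma_i(n)$. In both cases (2.1) shows that the slope has absolute value $\Psi(n)/\Psi(n')$. Every other coordinate changes by an affine function of $t$ alone. Thus $c(s)\mapsto c(s')$ is locally affine and triangular, with absolute determinant $\Psi(n)/\Psi(n')$. If all event times are distinct and different from $0$ and $T$, multiplication over the events gives the claim.

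The remaining vectors $u$ form a null set. Indeed, choose a rational $s$ just before the first coincidence. Then $c(s)$ is locally a non-singular affine function of $u$, and the coincidence confines $c(s)$ to one of finitely many hyperplanes. □

In particular, $\hat\pi$ is a stationary distribution. Lemma 2 and the Markov property also yield the following *two-sided construction* of the stationary process. Take $\xi$ with distribution $\hat\pi$ and two Poisson inputs $\eta^+,\eta^-$ on $(0,\infty)$, all independent. For positive times, run the system from $\xi$ with input $\eta^+$. For negative times, run it from $\xi^*$ with input $\eta^-$ and read the path backwards.

We also need the process as a function of its arrivals. Let $A_L$ be the set of states with at most $L$ jobs and total residual at most $L$. From $A_L$ the system empties within a bounded time with probability bounded away from zero, since there may be no arrivals. The stationary process is in $A_L$ at infinitely many positive integer times with probability at least $\hat\pi(A_L)$, which tends to $1$ as $L\to\infty$. By the conditional Borel–Cantelli lemma, the process is almost surely empty at arbitrarily late times. By reversal, it is also empty at arbitrarily early times.

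For a locally finite input $\eta$ on $\mathbb R$ let $N^\eta$ be the increasing limit, as $s\to-\infty$, of the runs started empty at time $s$. By Lemma 1 and the preceding paragraph, the stationary process is $N^\eta$, where $\eta$ is its Poisson input. Hence $N$ is ergodic. Further, $\eta\subset\eta'$ implies $N^\eta\le N^{\eta'}$.

Now fix a class $i$. For $a,r\ge0$ let $N^{a,r}$ be the queue length process that the two-sided construction produces if a *tagged* job $(i,a,r)$ is added to $\xi$. We use the same $\xi,\eta^+,\eta^-$ for all $a$ and $r$. Then $N^{0,0}=N$, and $N^{0,y}$ describes the stationary system with an additional arrival of size $y$ at time $0$. Lemma 1 gives

$$\begin{aligned}&\text{for }t<0,\ N^{a,r}(t)\text{ increases in }a\text{ and does not depend on }r;\\&\text{for }t>0,\ N^{a,r}(t)\text{ increases in }r\text{ and does not depend on }a.\end{aligned} \tag{4.2}$$

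Let $M(z)=\sum_jz_j\,\partial_j\log Z(z)$, so that $E|N(0)|=M(\rho)$.

**Lemma 3.** *For all $a,r\ge0$,*

$$\int_{\mathbb R}E|N^{a,r}(t)-N(t)|\,dt\le(a+r)\,\partial_iM(\rho).$$

**Proof.** By (4.2) and the symmetry of the construction, it is enough to treat $a=0$ and $r>0$. Add to the stationary input an independent Poisson stream of jobs of class $i$ and size $r$, with a small rate $\varepsilon$. This can only increase $N(0)$. On the event that exactly one of the new jobs arrives in $(-T,0)$, we get a lower bound for the increase by discarding all other new jobs. Hence

$$M(\rho+\varepsilon re_i)-M(\rho)\ge\varepsilon e^{-\varepsilon T}\int_0^TE|N^{0,r}(t)-N(t)|\,dt.$$

Divide by $\varepsilon$, let $\varepsilon\to0$, and then let $T\to\infty$. □

**Lemma 4.** *Let $\tau$ be the time at which the tagged job in $N^{0,a+r}$ has received $a$ units of service. Then $N^{0,a+r}(\tau+\cdot)$ has the same distribution as $N^{a,r}$, and $E\tau=a\,\partial_i\log Z(\rho)$.*

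**Proof.** Suppose first that the tagged job is present at all times. The other jobs then form a balanced system with function $\Psi(n+e_i)/\Psi(e_i)$ and finite normalizing constant $\partial_iZ(\rho)/\Psi(e_i)$. Let $Y$ be its two-sided state process, stationary under the probability $Q$, and let $g(t)>0$ be the service rate of the tagged job at time $t$. By (2.1) and (2.3),

$$E_Qg(0)=Z(\rho)/\partial_iZ(\rho),$$

and $Y(0)$ has distribution $\hat\pi$ under $dP=g(0)\,dQ/E_Qg(0)$. Lemma 2 applies to this system too. Under $P$, therefore, $Y$ is the process of untagged jobs in the two-sided construction with $a=r=\infty$.

By the ergodic theorem, $A(t)=\int_0^tg(s)\,ds$ maps $\mathbb R$ onto $\mathbb R$. Let $\sigma$ be its inverse. For a bounded measurable functional $H$ and $T>0$, stationarity and the substitution $v=A(t)+a$ give

$$T\,E_Q\bigl[g(0)H(Y(\sigma(a)+\cdot))\bigr]=E_Q\int_a^{A(T)+a}H(Y(\sigma(v)+\cdot))\,dv.$$

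The right-hand side differs from its value at $a=0$ by at most $2a\|H\|_\infty$. Dividing by $T$ and letting $T\to\infty$, we see that $Y(\sigma(a)+\cdot)$ and $Y$ have the same distribution under $P$. In particular,

$$E_P\sigma(a)=\int_0^aE_P\frac{1}{g(\sigma(v))}\,dv=\frac{a}{E_Qg(0)}=a\,\partial_i\log Z(\rho).$$

For finite $a$ and $r$, the untagged jobs in $N^{a,r}$ follow $Y$ on $[\sigma(-a),\sigma(r)]$. By the strong Markov property of $\eta^+$ and $\eta^-$, the path continues outwards from the two end states with the original rates and fresh independent inputs. In the same way, $N^{0,a+r}$ arises from the piece of $Y$ on $[0,\sigma(a+r)]$, and $\tau=\sigma(a)$. By the invariance just proved, the second piece, shifted by $\tau$, has the distribution of the first. The rule for continuing the two pieces is the same, which proves the lemma. □

With $r=0$ we obtain (2.4). We now write $F(N)=f(N(t_1),\dots,N(t_m))$ and define the total effect of an additional job of class $i$ and size $y$ by

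$$D_i(y)=\int_{\mathbb R}E\bigl[F(N^{0,y}(t+\cdot))-F(N(t+\cdot))\bigr]\,dt.$$

As queue lengths are integers,

$$|F(N')-F(N)|\le2\|f\|_\infty\sum_{j=1}^m|N'(t_j)-N(t_j)|.$$

By Lemma 3 the integral defining $D_i$ converges absolutely, and

$$|D_i(y)|\le2m\|f\|_\infty\,\partial_iM(\rho)\,y. \tag{4.3}$$

The same bound holds with the absolute value inside the expectation.

**Lemma 5.** *The function $D_i$ is convex on $[0,\infty)$. It is non-negative if $f$ is increasing.*

**Proof.** The second assertion follows from (4.2). For the first, let

$$G(a,r)=\int_{\mathbb R}E\bigl[F(N^{a,r}(t+\cdot))-F(N(t+\cdot))\bigr]\,dt,$$

which also converges absolutely. We claim that

$$G(a,r)=D_i(a+r). \tag{4.4}$$

Put $w_T(t)=(1-|t|/T)^+$ and $h(t)=F(N^{0,a+r}(t+\cdot))$. Dominated convergence and Lemma 4 give

$$G(a,r)-D_i(a+r)=\lim_{T\to\infty}E\int_{\mathbb R}\bigl(w_T(t-\tau)-w_T(t)\bigr)h(t)\,dt.$$

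The integral on the right equals

$$\int_0^\tau\Bigl(\frac1T\int_s^{s+T}h(t)\,dt-\frac1T\int_{s-T}^sh(t)\,dt\Bigr)ds.$$

By Lemma 3, $h(t)-F(N(t+\cdot))$ is almost surely integrable over $\mathbb R$. Since $N$ is ergodic, almost surely both averages tend to $EF(N)$ for every $s$. The whole expression therefore tends to zero. It is bounded by $2\|f\|_\infty\tau$, and $E\tau<\infty$, so (4.4) follows.

Now let $a\le a'$ and $r\le r'$. For all but finitely many $t$, the times $t+t_1,\dots,t+t_m$ split into a negative and a positive block, one of which may be empty. By (4.2) and (2.6),

$$F(N^{a',r'}(t+\cdot))+F(N^{a,r}(t+\cdot))\ge F(N^{a',r}(t+\cdot))+F(N^{a,r'}(t+\cdot)).$$

We integrate and use (4.4), with $a=y$, $a'=y+b$, $r=0$ and $r'=b$. This gives

$$D_i(y+2b)+D_i(y)\ge2D_i(y+b)\qquad\text{for all }y,b\ge0.$$

Thus $D_i$ is midpoint convex. By (4.3) it is locally bounded and continuous at $0$, and hence convex. □

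It remains to interpolate between the two inputs. Take independent Poisson inputs for $\Pi$ and $\tilde\Pi$, and give each point an independent mark that is uniform on $(0,1)$. Let $\eta^\theta$ consist of the points of the first input with mark greater than $\theta$ and the points of the second with mark at most $\theta$. This is a Poisson input for $\Pi^\theta=(1-\theta)\Pi+\theta\tilde\Pi$. By (2.5) its load is at most $\tilde\rho$. Let $D_i^\theta$ be the function $D_i$ for this input. The constant in (4.3) is bounded uniformly in $\theta$.

Choose $\delta>0$ so small that the load $(1+\delta)\tilde\rho$ is stable, and let $0\le\alpha<\beta\le1$ with $\beta-\alpha\le\delta$. For $\theta\in[\alpha,\beta]$, all $\eta^\theta$ are contained in $\eta^\alpha\cup\eta^\beta$, which is a stable Poisson input. The system with this larger input is empty at some time $s<t_1$, and then so are all the smaller ones. Consequently $F(N^{\eta^\theta})$ depends only on which of the finitely many points in $[s,t_m]$ are present.

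It follows that $\theta\mapsto F(N^{\eta^\theta})$ is a step function on $[\alpha,\beta]$. Each jump is caused by the insertion or deletion of the one point whose mark is $\theta$. We sum the jumps and apply Mecke's formula and stationarity, absolute convergence being ensured by (4.3). The result is

$$EF(N^{\eta^\beta})-EF(N^{\eta^\alpha})=\int_\alpha^\beta\sum_{i=1}^d\int D_i^\theta(y)\,(\tilde\Pi_i-\Pi_i)(dy)\,d\theta. \tag{4.5}$$

By Lemma 5 and (4.3), for fixed $i$ and $\theta$,

$$D_i^\theta(y)=b\,y+\int_{(0,\infty)}(y-c)^+\,\kappa(dc)$$

with a real number $b$ and a finite non-negative measure $\kappa$. If $f$ is increasing, then $b\ge0$. The inner integral in (4.5) equals

$$b(\tilde\rho_i-\rho_i)+\int\bigl(\tilde\Pi_i^{\rm SL}(c)-\Pi_i^{\rm SL}(c)\bigr)\,\kappa(dc),$$

which is non-negative under either assumption of the theorem. Adding (4.5) over a partition of $[0,1]$ completes the proof. □

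### 4.2. Proof of Theorem 2

Let $\Gamma\le_{\rm icx}\tilde\Gamma$ be distributions on $(0,\infty)$ with finite means $\mu$ and $\tilde\mu$. We show that

$$\int E(V_k(x)-c)^+\,\Gamma(dx)\le\int E(\tilde V_k(x)-c)^+\,\tilde\Gamma(dx)\qquad\text{for all }c>0. \tag{4.6}$$

The case $c=0$ follows by monotone convergence. The choices $\Gamma=\tilde\Gamma=\delta_x$ and $\Gamma=B_k$, $\tilde\Gamma=\tilde B_k$ then give the assertions on increasing convex order. Those on convex order follow with (2.4).

Introduce a class $0$ whose jobs are served like those of class $k$. The enlarged system has balance function $\Psi(n+n_0e_k)$ and normalizing function $Z(z+z_0e_k)$, and it is again monotone. Give the new class the input $\varepsilon\Gamma$ in the first system and $\varepsilon\tilde\Gamma$ in the second. For small $\varepsilon$ both inputs are stable, and (2.5) still holds.

Let $K(t)$ and $\tilde K(t)$ count the jobs of class $0$. We apply Theorem 1 to $(K(0)\wedge L)(K(c)\wedge L)$ and let $L\to\infty$, which gives

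$$EK(0)K(c)\le E\tilde K(0)\tilde K(c). \tag{4.7}$$

The product $K(0)K(c)$ counts ordered pairs of jobs of class $0$, the first present at time $0$ and the second at time $c$. If the two jobs are different, the second is either present at time $0$ or arrives in $(0,c]$. The expected number of such pairs is therefore at most

$$EK(0)(K(0)-1)+\varepsilon c\,EK(0),$$

which is $O(\varepsilon^2)$ by (2.3). A single job is counted if it arrives at some time $-t\le0$ and stays longer than $t+c$. Let $V_k^\varepsilon(x)$ denote the sojourn time in the enlarged system. Mecke's formula and integration over $t$ yield

$$EK(0)K(c)=\varepsilon\int E(V_k^\varepsilon(x)-c)^+\,\Gamma(dx)+O(\varepsilon^2).$$

By Lemma 1 we may assume that $V_k^\varepsilon(x)\ge V_k(x)$. By (2.4),

$$\int E\bigl(V_k^\varepsilon(x)-V_k(x)\bigr)\,\Gamma(dx)=\mu\bigl(\partial_k\log Z(\rho+\varepsilon\mu e_k)-\partial_k\log Z(\rho)\bigr),$$

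which tends to zero with $\varepsilon$. Hence $\varepsilon^{-1}EK(0)K(c)$ converges to the left-hand side of (4.6). The same argument applies to the second system, and (4.6) follows from (4.7). □

### 4.3. A change of scale

For $b\ge1$ let $\tilde\Pi$ arise from $\Pi$ by multiplying all sizes by $b$ and dividing all arrival rates by $b$. Then $\tilde\rho=\rho$ and

$$\tilde\Pi_i^{\rm SL}(c)=\Pi_i^{\rm SL}(c/b)\ge\Pi_i^{\rm SL}(c),$$

so that (2.5) holds. The second system is the first one with time stretched by the factor $b$. Thus $\tilde N$ has the distribution of $(N(t/b))_{t\in\mathbb R}$, and $\tilde V_k(bx)$ has the distribution of $bV_k(x)$.

### 4.4. Proof of Theorem 3

We use the pair of inputs from Section 4.3. Theorem 2 gives $V_k(bx)\le_{\rm cx}bV_k(x)$, which is (a). Theorem 1 gives

$$Eg(N(0))h(N(t))\le Eg(N(0))h(N(t/b)),$$

so the covariance in (b) decreases. By ergodicity its averages over $[0,T]$ tend to zero, and hence it is non-negative.

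For (c), let $\phi$ be convex and apply Theorem 1 with $t_j=jT/m$ and $f=\phi\bigl(m^{-1}\sum_jg(n^j)\bigr)$. The paths are piecewise constant, so bounded convergence as $m\to\infty$ yields

$$E\phi\Bigl(\frac1T\int_0^Tg(N(t))\,dt\Bigr)\le E\phi\Bigl(\frac bT\int_0^{T/b}g(N(t))\,dt\Bigr).$$

This is the assertion. □
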